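\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{question}{Question}
\newtheorem{corollary}{Corollary}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\TT}{\mathcal{T}}

\title{The isomorphism problem of ergodic theory is no simpler in $\mathbb Z^2$-SFTs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that measure isomorphism of strictly ergodic $\Z^2$-SFTs is
$\Sigma^1_1$-complete. In fact every $\Sigma^1_1$ equivalence relation on the
natural numbers reduces to it computably, and the SFTs can be taken weakly
mixing. We also show that it is $\Pi^1_2$-complete to determine whether two
$\Z^2$-SFTs carry the same ergodic systems.
\end{abstract}

\maketitle

\section{Introduction}

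In one dimension, shifts of finite type (SFTs) are among the best understood
objects of ergodic theory. An irreducible $\Z$-SFT has a unique measure of
maximal entropy, and two of the resulting systems are isomorphic exactly when
they have the same entropy and the same period \cite{FO,ASS}. Both invariants
can be read off a matrix. At the opposite extreme is von Neumann's problem of
classifying all ergodic transformations. Foreman, Rudolph and Weiss \cite{FRW}
proved that there the isomorphism relation is complete analytic, so no
classification by Borel means is possible. The same is now known for
diffeomorphisms of the torus \cite{FW}, even weakly mixing ones \cite{Kunde}.

It is not clear at first where $\Z^2$-SFTs belong between these extremes. They
can host computations, and their invariant measures are more varied than in one
dimension \cite{Mozes,BR,Hoffman}. On the other hand each of them is given by a
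finite list of rules, and this does limit some classification problems.
Topological conjugacy of $\Z^2$-SFTs is undecidable, but it is only
$\Sigma^0_1$-complete \cite{JV}, because a conjugacy is a finite object.

Westrick \cite{Westrick} showed that a dynamical property can keep its full
logical complexity when it is restricted to $\Z^2$-SFTs. She proved that
topological completely positive entropy is $\Pi^1_1$-complete there, and that
every computable level of the hierarchy of Barbieri and Garc\'ia-Ramos
\cite{BGR} is populated. Her work raises the general question of how much of
the complexity of dynamics is already present in finite sets of tiles. In this
paper we answer that question for the isomorphism problem itself.

An SFT is \emph{strictly ergodic} if it is minimal and has exactly one invariant
probability measure. In that case the tiles alone specify a measure-preserving
system.

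\begin{theorem}\label{thm:1}
Measure isomorphism is $\Sigma^1_1$-complete in the set of strictly ergodic
$\Z^2$-SFTs. Moreover, there is a single strictly ergodic $\Z^2$-SFT whose
isomorphism class is $\Sigma^1_1$-complete.
\end{theorem}

So no arithmetic, or even hyperarithmetic, criterion decides when two tilesets
define the same system. As far as we know, no lower bound beyond the arithmetic
hierarchy was available before.

Theorem \ref{thm:1} concerns isomorphism as a set of pairs. Classification
problems are compared more finely by asking whether the objects of one can serve
as complete invariants for the other. In this sense too the problem is as hard
as its definition allows.

\begin{theorem}\label{thm:2}
Let $E$ be a $\Sigma^1_1$ equivalence relation on $\omega$. There is a computable
sequence $(X_n)_{n\in\omega}$ of strictly ergodic, weakly mixing $\Z^2$-SFTs such
that
\begin{enumerate}
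\item if $n\mathrel{E}n'$, then $X_n$ and $X_{n'}$ are measurably isomorphic;
\item otherwise $X_n$ is not even a measurable factor of $X_{n'}$.
\end{enumerate}
\end{theorem}

For example, computable graphs can be classified up to isomorphism by tilesets.
(Isomorphism of computable graphs has the same universal property
\cite{FFHKMM}.) We will also see that some pair of SFTs is isomorphic, but not by
any hyperarithmetic map, and that the situation is unchanged at positive entropy.

An SFT with many invariant measures can be described by the collection of ergodic
systems that it carries. For a mixing $\Z$-SFT, the aperiodic part of this
collection depends only on the entropy, by \cite{FO} and Krieger's generator
theorem \cite{Krieger}. In two dimensions, comparing these collections takes us
one level higher in the analytical hierarchy.

\begin{theorem}\label{thm:3}
The set of pairs of $\Z^2$-SFTs which carry the same ergodic systems, up to
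isomorphism, is $\Pi^1_2$-complete.
\end{theorem}

The proofs build on several earlier ideas. From \cite{FRW} we take the plan of
turning a path through a tree into an infinite product of involutions. The
transformations of \cite{FRW} involve random choices and very rapidly growing
parameters. We replace them by an explicit family, simple enough for a tile to
compute. Its cocycles are variants of Keane's generalized Morse sequences
\cite{Keane}, and the use of minimal self-joinings to control isomorphisms goes
back to Rudolph \cite{Rudolph}. Weakly mixing tilings based on substitutions of
nonconstant length appear in \cite{Mozes,BR}. Our tilesets use the fixed-point
method of Durand, Romashchenko and Shen \cite{DRS}, and we obtain minimality with
a variant of the slots of Durand and Romashchenko \cite{DR}, which became the
trap zones of \cite{Westrick}. A general criterion for substitutive shifts to be
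sofic was recently given in \cite{CGPV}. We need to know the invariant measures
of the SFT itself, so we give our construction in full.

\section{Preliminaries}

\subsection{Subshifts and invariant measures}

A \emph{tileset} is a finite set of unit squares with colored edges. A
\emph{tiling} places a tile at each point of $\Z^2$ so that abutting edges have
the same color. The tilings form an SFT, and every $\Z^2$-SFT is conjugate to one
of this form. It is \emph{minimal} if all tilings contain the same finite
patterns. Invariant measures are always Borel probability measures. An SFT
\emph{carries} the systems which arise from its ergodic invariant measures.

Let $O$ be the set of $3$-adic integers which are not in $\Z$, with the
transformation $o\mapsto o+1$. Haar measure is its only invariant measure. For a
$3$-adic integer $o\neq-1$, let $\rho(o)\in\{0,1\}$ be the least significant
ternary digit of $o$ which is different from $2$. \emph{Chacon's transformation}
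$C$ is the tower
\[
\hat O=\{(o,h): o\in O,\ 0\le h\le\rho(o)\},\qquad
C(o,h)=\begin{cases}(o,h+1)&\text{if } h<\rho(o),\\ (o+1,0)&\text{otherwise.}\end{cases}
\]
It has a unique invariant measure $\nu$, and it is weakly mixing. We use the
following theorem of del Junco, Rahe and Swanson \cite{JRS}.

\begin{theorem}[del Junco, Rahe and Swanson]\label{thm:msj}
An ergodic $C\times C$-invariant measure on $\hat O\times\hat O$ is either
$\nu\times\nu$ or is carried by the graph of a power of $C$.
\end{theorem}

We also need a standard observation of Furstenberg.

\begin{lemma}\label{lem:lift}
Let $(z,g)\mapsto(Rz,g+\varphi(z))$ be an extension of a transformation $R$ by a
compact metrizable abelian group, and let $\zeta$ be $R$-invariant. If
$\zeta\times\mathrm{Haar}$ is ergodic, then it is the only invariant measure which
projects to $\zeta$.
\end{lemma}
\begin{proof}
The translates of such a measure by group elements are invariant, and their
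average is $\zeta\times\mathrm{Haar}$. By ergodicity, almost every translate
equals $\zeta\times\mathrm{Haar}$.
\end{proof}

\subsection{Effective descriptive set theory}\label{sec:edst}

Our reference is \cite{Sacks}. A set $P\subseteq\omega$ is $\Sigma^1_1$ if it can
be defined by an existential quantifier over $\omega^\omega$ followed by an
arithmetic condition. It is $\Pi^1_2$ if a universal quantifier over
$\omega^\omega$ is also allowed in front. A set is \emph{complete} for its class
if every other member of the class is its preimage under a computable function.

If $P$ is $\Sigma^1_1$, there are uniformly computable trees
$T_n\subseteq\omega^{<\omega}$ such that $n\in P$ if and only if $T_n$ has an
infinite path. If $P$ is $\Pi^1_2$, there are trees $T_n^\gamma$, uniformly
computable from $\gamma\in2^\omega$, such that $n\in P$ if and only if
$T_n^\gamma$ has an infinite path for every $\gamma$.

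We code strings, and tuples containing strings, by natural numbers in a standard
way, so that the length of a string is at most its code. We may assume that
membership of a string $\tau$ in the trees above is decided in time polynomial in
the code, using at most the first $|\tau|$ bits of $\gamma$. Indeed, keep $\tau$
unless one of its initial segments is rejected by the original algorithm within
$|\tau|$ steps. This does not change the infinite paths.

\begin{prop}\label{prop:upper}
Measure isomorphism of strictly ergodic $\Z^2$-SFTs is $\Sigma^1_1$, and carrying
the same ergodic systems is $\Pi^1_2$.
\end{prop}
\begin{proof}
Minimality and unique ergodicity are statements about occurrences and frequencies
of finite patterns in larger patterns, so they are arithmetic. Code a measure by
its values on cylinder sets. Invariance and ergodicity are arithmetic in the
code, the latter by the mean ergodic theorem. An invariant measure on
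$X\times X'$ is the graph of an isomorphism between its marginals if and only if
each cylinder in either coordinate can be approximated arbitrarily well by clopen
sets in the other. This is arithmetic as well. Now count quantifiers.
\end{proof}

\subsection{SFT computation}\label{sec:signals}

In the method of \cite{DRS} there is a tileset for each level $k$. Tiles of level
$k$ assemble into large squares called \emph{macrotiles}, and these behave as the
tiles of level $k+1$. Each macrotile contains a computation which checks that the
strings displayed on its four sides are the colors of a legal tile of the next
level.

The computation is drawn with a fixed finite set of edge labels, which we call
\emph{signals}. One signal is blank. Others form \emph{wires}, which carry one
bit and may turn, branch and cross. The rest form the space-time diagram of a
fixed deterministic universal machine with one tape. In the diagram, the bottom
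edge of a tile shows the content of a tape cell, including the state of the head
if it is there. A vertical edge shows the contents of the two cells beside it,
and the top edge shows the content of the cell one step later. Thus the whole
drawing is an acyclic circuit, in which every signal other than an input is
determined by the signals just upstream of it.

\subsection{Overview of the paper}

In Section \ref{sec:family} we define a family of transformations, each of which
is obtained from Chacon's by two successive extensions by the group
$\F_2^\omega$. The second cocycle is specified by a list of affine forms over
$\F_2$, arranged in infinitely many rows. Two such lists determine a system of
linear equations. We show that the two transformations are isomorphic if and only
if some vector satisfies all but finitely many equations in each row.

In Section \ref{sec:sft} we realize these transformations by tiles. The difficulty
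is that the computation must not add anything to the measure algebra, and must not
destroy minimality. So we confine it to a thin margin of each macrotile, and we
put every possible fragment of a margin on display elsewhere.

In Section \ref{sec:main} we write down systems of equations whose solutions are
paths through trees, and deduce the main results.

\section{A family of weakly mixing transformations}\label{sec:family}

\subsection{Definition of the family}

From now on we write elements of $O$ in base nine, as $o=\sum_m p_m9^m$.

\begin{definition}
A \emph{substitution system} $\sigma$ consists of alphabets
$A_m=\{0,1\}^{n_m}$ with $n_m\geq m$, and maps
\[
\sigma_m:A_{m+1}\times\{0,\dots,8\}\to A_m\qquad(m\in\omega).
\]
It is \emph{efficient} if it comes with an algorithm which computes $n_m$ and
$\sigma_m$ within a given time bound polynomial in $m$. It is \emph{primitive} if
for each $m$ there is an $l>m$ such that any letter of $A_l$ can be turned into
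any letter of $A_m$ by applying $\sigma_{l-1},\dots,\sigma_m$, using only the
digits $1$, $3$ and $4$.
\end{definition}

Let $Y_\sigma$ be the space of pairs $x=(o,(a_m)_{m\in\omega})$ such that $o\in O$
and $a_m=\sigma_m(a_{m+1},p_m)$ for all $m$. The transformation $S$ of $Y_\sigma$
adds $1$ to $o$, keeps $a_m$ for all $m$ beyond the last digit that changes, and
recomputes the earlier letters. Let $(\hat Y_\sigma,\hat S)$ be the tower over
$(Y_\sigma,S)$ with height function $1+\rho(o)$. It has a natural factor map
$\pi:\hat Y_\sigma\to\hat O$. Invariant measures on $Y_\sigma$ and on
$\hat Y_\sigma$ correspond to each other in the usual way.

Now we specialize. Let $V=\F_2^\omega$, and let $\delta_i\in V$ be the $i$th unit
vector. If $m+1=2^i(2j+1)$, we say that $m$ is the $j$th \emph{step} of
\emph{row} $i$, and we write $i=i(m)$. Each row has infinitely many steps, and
$i,j\le m$.

\begin{definition}
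An \emph{instruction list} is a sequence $I=(\chi_m,c_m)_{m\in\omega}$, where
$c_m\in\F_2$ and $\chi_m:V\to\F_2$ is a linear form in the coordinates
$0,\dots,m$. For each step $m$ and digit $p$, define an involution of $V\times V$
by
\[
g_{m,p}(s,t)=\begin{cases}
(s+\delta_{i(m)},\ t)&\text{if }p=3,\\
(s,\ t+\delta_{i(m)})&\text{if }p=4,\\
(s,\ t+(\chi_m(s)+c_m)\delta_{i(m)})&\text{if }p=5,\\
(s,t)&\text{otherwise.}
\end{cases}
\]
The substitution system of $I$ has $A_m=\F_2^{m+1}\times\F_2^{m+1}$. To compute
$\sigma_m(a,p)$, apply $g_{m,p}$ to $a$ and delete the last coordinate of both
halves. We write $Y_I$ and $\hat Y_I$ for the resulting spaces.
\end{definition}

This substitution system is primitive, because the digit $1$ does nothing, while
the digits $3$ and $4$ flip any chosen coordinate at infinitely many steps. It is
efficient if $(\chi_m,c_m)$ is computed in time polynomial in $m$.

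It is convenient to identify $Y_I$ with $O\times V\times V$. Given $(o,s,t)$, put
\[
(s^0,t^0)=(s,t),\qquad (s^{m+1},t^{m+1})=g_{m,p_m}(s^m,t^m),
\]
and let $a_m$ consist of the coordinates $0,\dots,m$ of $s^m$ and $t^m$. This is a
bijection onto $Y_I$, since the $m$th coordinates of $s$ and $t$ are untouched
before step $m$ and so can be read from $a_m$. In these terms, $S$ adds $1$ to $o$
and preserves $(s^m,t^m)$ for all $m$ beyond the last digit that changes.

It follows that $s(Sx)-s(x)$ is a function of $o$, which is the same for every
$I$, and that $t(Sx)-t(x)$ is a function of $(o,s)$. So $Y_I$ is obtained from $O$
by two successive extensions by $V$, and $\hat Y_I$ is obtained from $\hat O$ in
the same way. In particular the product $\mu$ of the three Haar measures is
invariant.

\subsection{Ergodic properties}

For digits $p$ and $q$, let $R_m^{p,q}=S^{(q-p)9^m}$. On the set $\{p_m=p\}$, this
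map changes the $m$th digit to $q$, and it preserves all other digits as well as
$(s^{m+1},t^{m+1})$.

\begin{lemma}\label{lem:unique}
The measure $\mu$ is the only invariant measure on $Y_I$.
\end{lemma}
\begin{proof}
Fix an invariant measure. By invariance under the maps $R_m^{p,q}$, for each $l$
the digits $p_0,\dots,p_{l-1}$ are independent, uniformly distributed, and
independent of $(s^l,t^l)$. It suffices to show that
$f\cdot(-1)^{\xi\cdot s+\eta\cdot t}$ has integral $0$ whenever $f$ is a function
of $p_0,\dots,p_{m-1}$, and $\xi,\eta\in V$ are finitely supported and not both
zero.

Suppose that $\eta_i=1$, and let $l>m$. Let $J$ be the set of steps of row $i$ in
$[m,l)$ at which the digit is $0$ or $4$. Condition on $(s^l,t^l)$, on $J$, and on
the digits below $l$ which are outside $J$. The digits in $J$ are then independent
and uniform on $\{0,4\}$. Changing one of them leaves $s$ alone and adds
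$\delta_i$ to $t$, because translations of $t$ commute with all of our
involutions. So the conditional expectation is $0$ unless $J$ is empty, and the
probability of that tends to $0$ as $l\to\infty$.

If $\eta=0$, choose $i$ with $\xi_i=1$ and argue in the same way with the digits
$0$ and $3$.
\end{proof}

The next lemma says that a measurable function can hardly tell apart two nearby
blocks which bear the same letter.

\begin{lemma}\label{lem:same}
Fix digits $p,q$ and let
\[
D_m^{p,q}=\{x\in Y_I: p_m(x)=p\text{ and }a_m(R_m^{p,q}x)=a_m(x)\}.
\]
For every $F\in L^1(\mu)$ we have
$\int_{D_m^{p,q}}|F\circ R_m^{p,q}-F|\,d\mu\to0$ as $m\to\infty$.
\end{lemma}
\begin{proof}
The finite partitions determined by $(p_0,\dots,p_{m-1},a_m)$ increase and
separate points. So the conditional expectations $F_m$ of $F$ on these partitions
converge to $F$ in $L^1$. On $D_m^{p,q}$ we have $F_m\circ R_m^{p,q}=F_m$, so the
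integral is at most $2\|F-F_m\|_1$.
\end{proof}

\begin{lemma}\label{lem:wm}
The transformation $\hat S$ of $\hat Y_I$ is weakly mixing.
\end{lemma}
\begin{proof}
It is ergodic by Lemma \ref{lem:unique}. Let $F$ be an eigenfunction with
eigenvalue $\lambda$ and $|F|=1$, and restrict $F$ to the base $Y_I$ of the tower.
The digits $0,1,2$ all act trivially, so $D_m^{0,1}=\{p_m=0\}$ and
$D_m^{1,2}=\{p_m=1\}$.

During $9^m$ applications of $S$, the digits below $m$ take each possible value
once. They determine $\rho(o)$ except when they all equal $8$. In that case
$\rho(o)=0$ if $p_m=0$, and $\rho(o)=1$ if $p_m=1$. So there is an integer $h_m$
such that $R_m^{0,1}=\hat S^{h_m}$ on $\{p_m=0\}$ and $R_m^{1,2}=\hat S^{h_m+1}$
on $\{p_m=1\}$. By Lemma \ref{lem:same}, both $\lambda^{h_m}$ and
$\lambda^{h_m+1}$ tend to $1$. Hence $\lambda=1$.
\end{proof}

\subsection{Isomorphisms within the family}

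Let $I=(\chi_m,c_m)$ and $I'=(\chi'_m,c'_m)$ be instruction lists. Call a row
\emph{shared} if $\chi_m=\chi'_m$ at all of its steps. We say that $z\in V$
\emph{solves} a shared row if
\begin{equation}\label{eq:solve}
\chi_m(z)=c_m+c'_m\quad\text{for all but finitely many steps $m$ of that row.}
\end{equation}

\begin{prop}\label{prop:classify}\
\begin{enumerate}
\item If all rows are shared and some $z\in V$ solves every row, then $\hat Y_I$
and $\hat Y_{I'}$ are isomorphic.
\item If $\hat Y_I$ is a factor of $\hat Y_{I'}$, then some $z\in V$ solves every
shared row.
\end{enumerate}
\end{prop}
\begin{proof}
Given $z$, write $\varepsilon_m=\chi_m(z)+c_m+c'_m$. Let $[p_m=5]$ denote $1$ if
$p_m=5$, and $0$ otherwise.

For (1), define $\Phi:Y_{I'}\to Y_I$ by
\[
\Phi(o,s,t)=\Big(o,\ s+z,\ t+\sum_{l\ge0}\varepsilon_l\,[p_l=5]\,\delta_{i(l)}\Big).
\]
By \eqref{eq:solve}, the sum has finitely many nonzero terms in each coordinate.
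So $\Phi$ is a well-defined bijection which preserves $\mu$. By induction on $m$,
\[
s^m(\Phi x)=s^m(x)+z,\qquad
t^m(\Phi x)=t^m(x)+\sum_{l\ge m}\varepsilon_l\,[p_l=5]\,\delta_{i(l)}.
\]
If $m$ is beyond the last digit changed by $S$, then the right sides are the same
for $x$ and $Sx$. Therefore $\Phi$ commutes with $S$. Since it preserves $o$, it
extends to the towers.

For (2), let $\Phi:\hat Y_{I'}\to\hat Y_I$ be a factor map. Equations between
functions are meant almost everywhere.

\emph{Step 1: we may assume $\pi\circ\Phi=\pi$.} The joint distribution of
$\pi(x)$ and $\pi(\Phi x)$ is ergodic for $C\times C$. Suppose it is
$\nu\times\nu$. The product system $\hat Y_{I'}\times\hat O$ is ergodic by Lemma
\ref{lem:wm}, and it is obtained from $\hat O\times\hat O$ by two successive
extensions by $V$. Applying Lemma \ref{lem:lift} twice, we find that the joint
distribution of $x$ and $\pi(\Phi x)$ is the product measure. This is absurd,
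because $\pi(\Phi x)$ is a nonconstant function of $x$. So by Theorem
\ref{thm:msj}, $\pi\circ\Phi=C^r\circ\pi$ for some $r$, and we replace $\Phi$ by
$\hat S^{-r}\circ\Phi$. Now $\Phi$ restricts to a map $Y_{I'}\to Y_I$ which
preserves $o$ and commutes with the first return map $S$.

\emph{Step 2: finding $z$.} In both systems, $s(Sx)-s(x)$ is the same function of
$o$. So $s(\Phi x)-s(x)$ is $S$-invariant, and by ergodicity it is a constant
$z\in V$. It follows that $s^m(\Phi x)=s^m(x)+z$ for every $m$.

\emph{Step 3: $z$ solves the shared rows.} Fix a shared row $i$, and let
$\Delta_m(x)\in\{0,1\}$ be the $i$th coordinate of $t^m(\Phi x)-t^m(x)$. Then
$\Delta_{m+1}=\Delta_m+\varepsilon_m[p_m=5]$ modulo $2$ if $m$ is in row $i$, and
$\Delta_{m+1}=\Delta_m$ otherwise. Thus for $m$ in row $i$,
\[
\Delta_0=\Delta_{m+1}+\sum_{l\le m,\ i(l)=i}\varepsilon_l\,[p_l=5]\pmod 2.
\]
Let $q\in\{0,4\}$. On the set $\{p_m=5\}$, the map $R_m^{5,q}$ preserves
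$\Delta_{m+1}$, because it commutes with $\Phi$ and preserves $t^{m+1}$ in both
systems. So on this set it changes $\Delta_0$ by exactly $\varepsilon_m$.

At each point of $V\times V$, the involution $g_{m,5}$ of $I'$ agrees with either
$g_{m,0}$ or $g_{m,4}$. Hence the sets $D_m^{5,0}$ and $D_m^{5,4}$ together cover
$\{p_m=5\}\subseteq Y_{I'}$, which has measure $1/9$. If $\varepsilon_m=1$ for
infinitely many $m$ in row $i$, this contradicts Lemma \ref{lem:same} for
$F=\Delta_0$.
\end{proof}

\section{Realizing the family with SFT computation}\label{sec:sft}

This section is devoted to the following proposition.

\begin{prop}\label{prop:realize}
From an efficient substitution system $\sigma$ one can compute a $\Z^2$-SFT
$X_\sigma$ with the following properties.
\begin{enumerate}
\item The invariant measures on $X_\sigma$ are in bijection with those on
$\hat Y_\sigma$. With the measure corresponding to $\hat\mu$, the SFT is
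isomorphic to the action $(n,n')\mapsto\hat S^n\times C^{n'}$ on
$(\hat Y_\sigma\times\hat O,\ \hat\mu\times\nu)$.
\item If $\sigma$ is primitive, then $X_\sigma$ is minimal.
\end{enumerate}
\end{prop}

We first realize $Y_\sigma\times O$ on a rigid grid. At the end we pass to the
towers by doubling some rows and columns.

\subsection{The tiles}

We define tilesets $\TT_k$ for all $k\geq k_0$, where $k_0$ is a large number
chosen below. At level $k$, write $N=9^k$ and $W=3^k$. A macrotile will be an
$N\times N$ array of level $k$ tiles. Let $m_k=\sum_{k_0\le j<k}j$, so that a
level $k$ tile will stand for a square of side $9^{m_k}$.

Each level $k$ tile will have a \emph{letter} in $A_{m_k}$. For $a\in A_{m_{k+1}}$
and $0\le u<N$, let $\sigma^{(k)}(a,u)\in A_{m_k}$ be the result of applying
$\sigma_{m_{k+1}-1},\dots,\sigma_{m_k}$ to $a$, where
$p_{m_k},\dots,p_{m_{k+1}-1}$ are the base nine digits of $u$, least significant
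first.

A level $k$ color is a string of fixed length, polynomial in $k$. It contains
\begin{enumerate}
\item an \emph{address}, which is the location of the edge modulo $N$;
\item a \emph{stretch bit};
\item a signal;
\item either nothing, or an element of $A_{m_{k+1}}$, called the \emph{parent letter}.
\end{enumerate}
In every tile the top and bottom stretch bits will be equal, and their value is
the \emph{column bit} of the tile. Likewise the left and right stretch bits will
both equal the \emph{row bit}.

Divide the positions $(u,v)\in[0,N)^2$ into the \emph{field} $[W,N-W)^2$ and the
\emph{margin}, which is the rest. In the margin we lay out the following circuit.
\begin{itemize}
\item Four strings, each as long as a level $k+1$ color, are displayed on the
four sides, in the same places on opposite sides. Wires leave these places
perpendicularly, stay straight for at least two tiles, and lead to the first row
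of a computation zone of side $\lfloor W/4\rfloor$ near the lower left corner.
All other signals on the four sides are blank.
\item The rest of the first row holds a program number $e$ and the numbers $k_0$
and $k+1$. The universal machine runs program $e$ on all of this input. The last
row must show an accepting state and an output, consisting of a letter and two
bits.
\item Wires carry the output letter to the bottom side of the field, and enter it
perpendicularly. These are the only nonblank signals on margin tiles which touch
the field, even at a corner.
\item A wire carries the first output bit to a tile in column $N-1$, where it must
equal the column bit. Another carries the second output bit to a tile in row
$N-1$, where it must equal the row bit.
\end{itemize}
There are only polynomially many wires in $k$, and the margin has width $3^k$. So,
as in \cite{DRS}, the layout can be chosen so that the role of a given position is
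computed in time polynomial in $k$.

\begin{definition}
A \emph{margin tile} of level $k$ has the four addresses of some position $(u,v)$
in the margin, has no parent letter on any edge, and has signals which obey the
circuit at $(u,v)$. Its column bit is $\rho(u)$ if $u<N-1$, and its row bit is
$\rho(v)$ if $v<N-1$. Its letter is the all-zero string.
\end{definition}

By a \emph{margin block} we mean any $2\times2$ array of margin tiles with
matching colors. Addresses are taken modulo $N$, so a margin block may straddle
the boundary between macrotiles.

\begin{lemma}\label{lem:block}
A margin block is determined by its eight outer colors.
\end{lemma}
\begin{proof}
This is clear for addresses and stretch bits. The circuit is acyclic, so the inner
signals are determined by the outer ones together with any inputs lying on inner
edges. An input lies on the side of a macrotile, and its wire continues straight
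in both directions. So it also appears on an outer edge.
\end{proof}

A margin block can be described by $O(k)$ bits: a position, twelve signals and
four stretch bits. If a letter $a\in A_{m_{k+1}}$ begins with such a description,
we call that block the \emph{exhibit} of $a$. Otherwise $a$ has no exhibit. Since
letters have length at least $m_{k+1}$, which grows quadratically, for all large
$k$ every margin block is the exhibit of some letter.

If $a$ has an exhibit, we reserve a $2\times2$ square of the field for it, called
the \emph{slot} of $a$. The lower left position of the slot is $(3W+u_0,3W+v_0)$,
where $u_0,v_0\in\{0,1,2,4\}$. For $u_0=0,1,2,4$, the pair
$(\rho(3W+u_0),\rho(3W+u_0+1))$ equals $(0,1),(1,0),(0,0),(1,1)$ respectively. We
choose $u_0$ so that this pair is the pair of column bits of the exhibit, and we
choose $v_0$ in the same way for the row bits. If $a$ has no exhibit, its slot is
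empty.

\begin{definition}
For each $a\in A_{m_{k+1}}$ and each position $(u,v)$ in the field but outside the
slot of $a$, there is one \emph{field tile} of level $k$. Its letter is
$\sigma^{(k)}(a,u)$, its column bit is $\rho(u)$, and its row bit is $\rho(v)$. Its
edges are colored as follows.
\begin{enumerate}
\item An edge facing the slot has the corresponding outer color of the exhibit.
\item An edge facing the margin has its true address and no parent letter. Its
signal is the appropriate bit of $a$ if a wire ends there, and is blank otherwise.
\item Any other edge has its true address, a blank signal, and parent letter $a$.
\end{enumerate}
Let $\TT_k$ consist of the margin tiles and the field tiles of level $k$.
\end{definition}

By the choice of the slot, the colors in (1) have the right stretch bits. Every
field tile has an edge of kind (3), from which $a$ and $(u,v)$ can be read.

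Finally we choose $e$ and $k_0$. Consider the algorithm which takes as input $e$,
$k_0$, $k$ and four strings, and accepts if the strings are the colors of a tile
in the tileset $\TT_k$ defined from $e$ and $k_0$. In that case it outputs the
letter, the column bit and the row bit of the tile. Let $e$ be the number of this
algorithm. For $k\geq k_0$, its running time on the universal machine is bounded
by a polynomial in $k$ which does not depend on $k_0$, and which can be computed
from the presentation of $\sigma$. So we can compute a $k_0\geq4$ such that at
every level $k\geq k_0$ the wires fit in the margin and the computation fits in
its zone.

\subsection{The hierarchy of macrotiles}

Given a tile of $\TT_{k+1}$ with letter $a$, its \emph{macrotile} is the following
$N\times N$ array of tiles from $\TT_k$. The margin holds the run of the circuit
on the four colors of the tile. The slot of $a$ holds the exhibit of $a$. The rest
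of the field holds the field tiles for $a$. Two macrotiles fit side by side if and
only if the corresponding tiles do.

\begin{lemma}\label{lem:simulate}
Every $\TT_k$-tiling splits in a unique way into a grid of macrotiles of tiles
from $\TT_{k+1}$.
\end{lemma}
\begin{proof}
An edge with a parent letter can only separate two field tiles which have the same
$a$ and adjacent positions. The field with a slot removed is connected. So every
field tile belongs to a complete copy of the field for some $a$, with its slot
left open. No field tile can lie in such a slot, because its own copy of the field
is connected by edges with parent letters, and the boundary of a slot has none. So
the slot is filled with margin tiles. By Lemma \ref{lem:block}, they form the
exhibit of $a$.

Call the tiles in slots \emph{hidden}. Each slot is surrounded by a ring of field
tiles, so the tiles which are not hidden form a connected set. When two of them
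are adjacent, their common edge does not face a slot, so their positions are
adjacent modulo $N$. Hence their positions define a single grid of $N\times N$
squares, and hidden tiles occur only in the slots of these squares. Each square
therefore consists of a complete margin and a complete field for some $a$.

The circuit forces the four strings on the sides of a square to be the colors of a
tile in $\TT_{k+1}$. It also forces $a$ to be the letter of that tile, and it
fixes the stretch bits of the last column and the last row. Everything else in the
square is now determined, so the square is the macrotile of that tile. The grid is
unique because it can be read from the field tiles.
\end{proof}

Let $Z$ be the SFT of $\TT_{k_0}$-tilings. By the lemma, each $w\in Z$ determines
a $\TT_k$-tiling for every $k\geq k_0$. Each tile of $\TT_k$ expands to a square
of side $9^{m_k}$ made of tiles from $\TT_{k_0}$.

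Column bits are constant along each column of any tiling. By induction on $k$,
looking at the bottom row of each macrotile, we find that in the expansion of a
level $k$ tile,
\begin{equation}\label{eq:bits}
\text{column number $u$ has column bit $\rho(u)$, for all $u<9^{m_k}-1$,}
\end{equation}
and the last column has the column bit of the tile itself. The same holds for rows.

\subsection{Invariant measures and minimality}

For $w\in Z$, let $\ell_k$ be the letter of the level $k$ tile which covers the
origin, and let $(u_k,v_k)$ be the actual position of that tile in its macrotile.
Put
\[
o=\sum_k u_k9^{m_k},\qquad o'=\sum_k v_k9^{m_k}.
\]
The horizontal shift adds $1$ to $o$, and the vertical shift adds $1$ to $o'$. Say
that $(o,o')$ is \emph{regular} if
\begin{equation}\label{eq:regular}
4\cdot3^k\le u_k,v_k<9^k-3^k
\end{equation}
for all large $k$. This property is invariant under both shifts. By the
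Borel--Cantelli lemma it holds for Haar-almost every pair. Call a point of $Z$ or
of $Y_\sigma\times O$ regular if its pair $(o,o')$ is regular. On either space,
every invariant measure projects to Haar measure, so it is carried by the regular
points.

\begin{lemma}\label{lem:regular}
There is an equivariant Borel bijection between the regular points of $Z$ and the
regular points of $Y_\sigma\times O$, which preserves $(o,o')$.
\end{lemma}
\begin{proof}
A position satisfying \eqref{eq:regular} is in the field and outside every slot.
So if $w$ is regular, then for all large $k$ the level $k$ tile at the origin is
the field tile with parameters $\ell_{k+1}$ and $(u_k,v_k)$. In particular
$\ell_k=\sigma^{(k)}(\ell_{k+1},u_k)$. Hence there is a unique point
$(o,(a_m))\in Y_\sigma$ with $a_{m_k}=\ell_k$ for all large $k$. Send $w$ to this
point, paired with $o'$. A shift of $w$ has the same $\ell_k$ for all large $k$, so
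the map is equivariant.

Conversely, let a regular point of $Y_\sigma\times O$ be given. For large $k$,
consider the level $k$ field tile with parameters $a_{m_{k+1}}$ and $(u_k,v_k)$.
Its letter is $a_{m_k}$. So it occupies position $(u_k,v_k)$ in the macrotile of
the tile chosen at level $k+1$. The expansions of these tiles are therefore
nested, and by \eqref{eq:regular} they exhaust the plane. Their union is the
unique tiling which maps to the given point.
\end{proof}

\begin{lemma}\label{lem:minimal}
If $\sigma$ is primitive, then $Z$ is minimal.
\end{lemma}
\begin{proof}
First we claim that every letter of $A_{m_k}$ occurs in every $\TT_k$-tiling. If
all base nine digits of $u<9^j$ belong to $\{1,3,4\}$, then
$9^{j-1}\le u<9^j/2$. So the position $(u,u)$ satisfies \eqref{eq:regular} at
level $j$, and in the macrotile of any tile with letter $a$ it holds a tile with
letter $\sigma^{(j)}(a,u)$. Start from any tile of a sufficiently high level and
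descend through such positions. By primitivity we can reach any letter at level
$k$.

Now take a finite pattern which occurs in some element of $Z$. For all large $k$
it lies in the expansion of a $2\times2$ block $B$ of the corresponding
$\TT_k$-tiling. By the claim, it suffices to find a letter $a\in A_{m_{k+1}}$ such
that $B$ occurs in the macrotile of every tile with letter $a$.

If $B$ consists of margin tiles, then for large $k$ it is the exhibit of some $a$,
and this $a$ works. Otherwise $B$ contains a field tile. Then $B$ lies in a single
macrotile, and each of its tiles is in the field or touches it. That part of a
macrotile depends only on the letter, so we take $a$ to be the letter of the
macrotile containing $B$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:realize}]
Replace each tile of $\TT_{k_0}$, with column bit $\alpha$ and row bit $\beta$, by
a rectangle of width $1+\alpha$ and height $1+\beta$. Cut the rectangle into unit
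tiles. Give each inner edge a new color used nowhere else. Give each outer edge
the color of the original side, together with its index along that side. Let
$X_\sigma$ be the resulting SFT.

Since column bits are constant along columns and row bits are constant along rows,
a point of $X_\sigma$ is the same thing as a tiling $w\in Z$ together with a unit
square in the rectangle at its origin. If $Z$ is minimal, then so is $X_\sigma$.
This proves (2).

For (1), restrict an invariant measure on $X_\sigma$ to the points where the
chosen unit square is the lower left one. This gives a finite invariant measure on
$Z$, so $w$ is almost surely regular. For regular $w$, the tile at the origin has
column bit $\rho(o)$ and row bit $\rho(o')$, by \eqref{eq:bits}. So Lemma
\ref{lem:regular} extends to an equivariant Borel bijection between subsets of
$X_\sigma$ and $\hat Y_\sigma\times\hat O$ which have full measure for every
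invariant measure. Finally, an invariant measure on $\hat Y_\sigma\times\hat O$
has the form $\hat\mu\times\nu$, because the vertical direction acts on $\hat O$
alone and $\nu$ is the only invariant measure there.
\end{proof}

\section{Main results}\label{sec:main}

Suppose $I$ is an instruction list computed in polynomial time, and let $X_I$ be
the SFT given by Proposition \ref{prop:realize}. It is strictly ergodic by Lemma
\ref{lem:unique} and primitivity. It is weakly mixing because $\hat S$ and $C$ are.

In the action on $\hat Y_I\times\hat O$, the vertically invariant sets are exactly
those which come from $\hat Y_I$. So a factor map between two such actions induces
a factor map $\hat Y_{I'}\to\hat Y_I$. Conversely, an isomorphism between
$\hat Y_I$ and $\hat Y_{I'}$ gives an isomorphism of the actions. Thus Proposition
\ref{prop:classify} applies equally to the actions, and it remains to choose the
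equations.

\begin{proof}[Proof of Theorem \ref{thm:2}]
As in Section \ref{sec:edst}, fix nonempty trees $T_{n,n'}$ for $n<n'$, such that
$n\mathrel{E}n'$ if and only if $T_{n,n'}$ has an infinite path. A \emph{node} is
the code of a triple $(n,n',\tau)$ with $\tau\in T_{n,n'}$. Its \emph{children}
are the nodes obtained by extending $\tau$ by one symbol. If $\tau$ is empty, we
call the node a \emph{root}, and we regard it as an edge with endpoints $n$ and
$n'$.

Define linear forms as follows. At the $j$th step $m$ of row $i$, let
\[
\chi_m(z)=\begin{cases}
z_j&\text{if $i=0$ and $j$ is a root,}\\[2pt]
\sum\{z_u: u\le j\text{ is a root with endpoint }n\}&\text{if }i=2n+1,\\[2pt]
z_u+\sum\{z_v: v\le j\text{ is a child of }u\}&\text{if $i=2u+2$ and $u$ is a node,}\\[2pt]
0&\text{otherwise.}
\end{cases}
\]
This form involves only the coordinates $0,\dots,m$, and it is computed in time
polynomial in $m$. Let $I_n$ be the instruction list with these forms, in which
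$c_m=1$ exactly when $m$ is in row $2n+1$. Put $X_n=X_{I_n}$. The sequence $(X_n)$
is computable, and any two of the lists share all rows. By Proposition
\ref{prop:classify}, it suffices to show for $n<n'$ that some $z$ solves every row
for the pair $I_n,I_{n'}$ if and only if $n\mathrel{E}n'$.

Suppose $n\mathrel{E}n'$. Let $z$ be the indicator function of the nodes along one
infinite path through $T_{n,n'}$. Exactly one root has $z_u=1$, and its endpoints
are $n$ and $n'$. So $z$ solves row $0$ and all odd rows. A node on the path has
exactly one child on the path, and a node off the path has none. So $z$ solves the
remaining rows.

Conversely, suppose $z$ solves every row. By row $0$, the roots $u$ with $z_u=1$
are the edges of a finite graph $G$. By the odd rows, $n$ and $n'$ are the only
vertices of odd degree in $G$. Each component of a finite graph has an even number
of such vertices, so $n$ and $n'$ are joined by a path in $G$. By row $2u+2$, any
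node $u$ with $z_u=1$ has a child $v$ with $z_v=1$. Therefore the tree of each edge
of $G$ has an infinite path, and the endpoints of that edge are $E$-equivalent.
By transitivity, $n\mathrel{E}n'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:1}]
The upper bound is Proposition \ref{prop:upper}. Let $P$ be a
$\Sigma^1_1$-complete set and fix $n_0\in P$. Apply Theorem \ref{thm:2} to the
equivalence relation whose classes are $P$ and the singletons outside $P$. Then
$n\in P$ if and only if $X_n$ is isomorphic to $X_{n_0}$.
\end{proof}

For the next corollary, we code an isomorphism by its graph measure, as in
Proposition \ref{prop:upper}.

\begin{corollary}
There are two strictly ergodic, weakly mixing $\Z^2$-SFTs which are measurably
isomorphic, but have no hyperarithmetic isomorphism.
\end{corollary}
\begin{proof}
Suppose not. In the previous proof, $n\in P$ would hold if and only if there is a
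hyperarithmetic code for an isomorphism between $X_n$ and $X_{n_0}$. By Kleene's
theorem on quantification over hyperarithmetic reals \cite{Sacks}, this condition
is $\Pi^1_1$. But a $\Sigma^1_1$-complete set is not $\Pi^1_1$.
\end{proof}

\begin{corollary}
Every $\Sigma^1_1$ equivalence relation on $\omega$ reduces computably to measure
isomorphism of $\Z^2$-SFTs of entropy $\log2$ which have a unique measure of
maximal entropy.
\end{corollary}
\begin{proof}
Each $X_n$ has entropy zero, because it is a product of two actions on each of
which one direction acts trivially. Zero entropy systems are disjoint from
Bernoulli shifts. So the only measure of maximal entropy on
$X_n\times\{0,1\}^{\Z^2}$ is the product of the measure on $X_n$ with the uniform
Bernoulli measure. Its Pinsker factor is $X_n$. Hence two of these products are
isomorphic if and only if the corresponding $X_n$ are.
\end{proof}

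To reach the next level of the hierarchy, we let the tiling choose an oracle.

\begin{proof}[Proof of Theorem \ref{thm:3}]
The upper bound is again Proposition \ref{prop:upper}. Let $P$ be a $\Pi^1_2$ set,
with nonempty trees $T_n^\gamma$ as in Section \ref{sec:edst}, and fix $n$. Now a
node is the code of a string in $T_n^\gamma$, and the empty string has code $0$.
For $\gamma\in2^\omega$ and $b\in\{0,1\}$, define an instruction list
$I^{\gamma,b}$. At the $j$th step $m$ of row $i$, let
\[
(\chi_m(z),c_m)=\begin{cases}
(z_0,\ b)&\text{if }i=0,\\[2pt]
(0,\ \gamma(l))&\text{if }i=2l+1,\\[2pt]
\big(z_u+\sum\{z_v: v\le j\text{ is a child of }u\},\ 0\big)&\text{if $i=2u+2$ and $u$ is a node,}\\[2pt]
(0,0)&\text{otherwise.}
\end{cases}
\]
Step $m$ is computed in polynomial time from $\gamma(0),\dots,\gamma(m)$. So we get
an efficient substitution system $\sigma^b$ by appending these $m+1$ bits to the
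letters of $A_m$. The map $\sigma^b_m$ acts on the original letter according to
$I^{\gamma,b}$, and it deletes the last appended bit.

The space $Y_{\sigma^b}$ is the disjoint union of the invariant sets
$Y_{I^{\gamma,b}}$, and an ergodic measure is carried by one of them. By Lemma
\ref{lem:unique} and Proposition \ref{prop:realize}, the ergodic systems carried by
$X_{\sigma^b}$ are therefore exactly the actions on
$\hat Y_{I^{\gamma,b}}\times\hat O$, for $\gamma\in2^\omega$. We claim that
$X_{\sigma^0}$ and $X_{\sigma^1}$, which are computed uniformly from $n$, carry the
same ergodic systems if and only if $n\in P$.

If $n\in P$, then for each $\gamma$ the indicator function of a path through
$T_n^\gamma$ solves every row for the pair $I^{\gamma,0},I^{\gamma,1}$. So the two
collections of systems agree, by Proposition \ref{prop:classify}(1).

Conversely, suppose they agree, and fix $\gamma$. Then $\hat Y_{I^{\gamma,0}}$ is
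isomorphic to $\hat Y_{I^{\gamma',1}}$ for some $\gamma'$. Let $z$ be given by
Proposition \ref{prop:classify}(2). The odd rows are shared, and they show that
$\gamma=\gamma'$. So all rows are shared. By row $0$ we have $z_0=1$, and by the
other even rows each node $u$ with $z_u=1$ has a child $v$ with $z_v=1$. Thus
$T_n^\gamma$ has an infinite path. Since $\gamma$ was arbitrary, $n\in P$.
\end{proof}

All three theorems pass to $\Z^d$ for $d>2$, by making configurations constant in
the new directions. Our examples are not strongly mixing, since the vertical
direction acts trivially on a factor. In view of \cite{Westrick}, where the
property studied is a topological form of the $K$-property, the following seems to
be the natural next problem.

\begin{question}
Is measure isomorphism $\Sigma^1_1$-complete among the $\Z^2$-SFTs whose measure of
maximal entropy is unique and has the $K$-property?
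\end{question}

\end{document}
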